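\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb{Z}_2}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Lower Bounds for Reconstructing Graphs from Partial Decks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowler, Brown and Fenner (2010) conjectured that two large non-isomorphic graphs on $n$ vertices have at most $2n/3$ vertex-deleted subgraphs, or cards, in common. A recent counterexample of Ivanov raises this to $\alpha n$ for every fixed $\alpha<1$. We construct, for all large $n$, non-isomorphic connected graphs that share all but $n\exp(-\frac15\sqrt{\ln n\ln\ln n})$ of their cards, and we obtain the same bound for edge-deleted subgraphs. Thus there is no constant $C$ for which every large graph can be reconstructed from any deck missing $n/(\log n)^C$ cards. We also show that even the maximum degree cannot in general be recovered when a vanishing fraction of the cards is missing. The constructions adapt an idea from the lower bound of Dawar and Wilsenach for symmetric circuits for the determinant: an odd permutation is treated as a twist which Cai--F\"urer--Immerman gadgets can move through a graph. The main new ingredient is a way of nesting many small determinants so that deleting almost any vertex makes two columns of one of them equal.
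\end{abstract}

\section{Introduction}\label{sec:introduction}

The Reconstruction Conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} is among the best known open problems in graph theory (see~\cite{BH}). It asserts that a graph $G$ on $n\geq 3$ vertices is determined by its \emph{deck}, the multiset of the isomorphism types of the \emph{cards} $G-v$. Its quantitative form, studied since the work of Myrvold~\cite{MyrvoldThesis}, asks how many cards an adversary must remove before the graph ceases to be determined. Let $u(n)$ be the least $u$ for which two non-isomorphic graphs on $n$ vertices have $n-u$ cards in common. The conjecture says that $u(n)\geq 1$.

For a long time the evidence suggested that $u(n)$ is linear in $n$. Bowler, Brown and Fenner~\cite{BBF} gave pairs of graphs with $2\lfloor (n-1)/3\rfloor$ common cards and conjectured that this is the maximum for large $n$. Ivanov~\cite{Ivanov} recently refuted their conjecture by showing that the fraction of common cards can be arbitrarily close to $1$.\footnote{Our account of~\cite{Ivanov} is from memory and has not been checked against the text. No proof below depends on it.} As we explain below, his method points to a number of missing cards no smaller than about $n/\log n$. We show that this is far from the truth, by proving that for large $n$
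\[
u(n)\leq n\exp\Big(-\tfrac15\sqrt{\ln n\ln\ln n}\Big).
\]
We do not determine the order of $u(n)$, and our graphs are not counterexamples to the Reconstruction Conjecture.

Since no general lower bound on $u(n)$ is known, positive results have concentrated on simple parameters. Myrvold~\cite{Myrvold} showed that for $n\geq7$ the degree sequence is determined by any $n-1$ cards. Groenland, Guggiari and Scott~\cite{GGS} recover the number of edges of a large graph with $\sqrt n/20$ cards missing. Groenland et al.~\cite{GJKMST} recover the degree sequence of a graph of average degree $d$ with $cn/d^3$ cards missing, for an absolute constant $c>0$. This raises the question whether a fixed fraction of the cards can be spared whatever the average degree. Our second result is that it cannot, even if only the maximum degree is wanted. Table~\ref{tab:results} sets the two results beside the earlier constructions.

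\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
 & Cards not in common & The two graphs differ in \\ \hline
\cite{BBF} & $n/3+O(1)$ & degree sequence \\
\cite{Ivanov} & $\varepsilon n$, for any fixed $\varepsilon>0$ & isomorphism type \\
Theorem~\ref{thm:main} & $n\exp(-\frac15\sqrt{\ln n\ln\ln n})$ & isomorphism type \\
Theorem~\ref{thm:degree} & $O(n\sqrt{\log\log n/\log n})$ & maximum degree
\end{tabular}
\caption{Pairs of graphs on $n$ vertices with many common cards.}
\label{tab:results}
\end{table}

Our starting point is the lower bound of Dawar and Wilsenach~\cite{DW} for circuits that compute the determinant and are symmetric under even permutations of the rows and columns. They compare two matrices which differ by an interchange of two columns. The determinant detects the interchange. On the other hand, the matrices come from the construction of Cai, F\"urer and Immerman~\cite{CFI} (the \emph{CFI construction}), whose automorphisms can carry the interchange from place to place, always away from the positions being inspected. We use the same mechanism in the opposite direction, and carry the interchange \emph{towards} the deleted vertex, where it is absorbed. The main ingredients are as follows.

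\begin{enumerate}
\item For any permutation group $W$ and any homomorphism $\chi:W\to\ZZ$ we build a CFI graph, called a \emph{frame}, to which other graphs can be attached. The attached graphs may be rearranged only by elements of $W$, and a rearrangement $\pi$ with $\chi(\pi)=1$ produces a twist. Frames play the part that the restricted bijection games play in~\cite{DW}.

\item With $W=\sym_t$ and $\chi$ the parity, a frame behaves like a determinant whose columns are the attached graphs. Take the columns to be $Z_0,\ldots,Z_{t-1}$, where deleting a typical vertex of $Z_j$ gives $Z_{j+1}$. A deletion in any column but the last then makes two columns equal, and the twist disappears. This leaves about $n/t$ cards unaccounted for.

\item One cannot simply let $t$ grow quickly. A graph with automorphism group $\alt_t$ has exponentially many vertices~\cite{Liebeck}, a phenomenon closely related to the support theorem of~\cite{DW}. A single determinant can thus be expected to have only $O(\log n)$ columns. We get past this obstacle by making the unaccounted vertices of one determinant the typical vertices of the next. To restore the relation between $Z_j$ and $Z_{j+1}$ we take many copies of the previous graph, delete a vertex in $j$ of them, and let a general linear group permute the copies. Each round divides the unaccounted fraction by about $t$.

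\item For the maximum degree we replace the frame by a family of sets that is invariant under even permutations only. The sign then shows in the degree of a single vertex.
\end{enumerate}

Several of these ideas have antecedents. The use of CFI gadgets to compute sums modulo $2$ by means of automorphisms is familiar from Tor\'an~\cite{Toran}. Parity arguments underlie the non-reconstructible tournaments of Stockmeyer~\cite{Stockmeyer} and hypergraphs of Kocay~\cite{Kocay}. The idea in (2), with classes of twin vertices of consecutive sizes as the columns, is to our recollection that of~\cite{Ivanov}, and we do not claim it. What we add is the nesting in (3) and the construction in (4). N\'ydl~\cite{Nydl} showed that a graph need not be determined by its induced subgraphs on $\alpha n$ vertices, for any fixed $\alpha<1$. That is a different question, and his theorem does not bound $u(n)$.

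Section~\ref{sec:background} fixes notation and Section~\ref{sec:gadgets} introduces graphs with an orientation. Frames are constructed and analysed in Section~\ref{sec:frames}. The main theorem is proved in Section~\ref{sec:main} and the result on degrees in Section~\ref{sec:degree}. All proofs are self-contained.

\section{Background}\label{sec:background}

We write $[m]$ for $\{1,\ldots,m\}$ and $\ZZ$ for the integers modulo $2$.

\subsection{Groups}

The symmetric and alternating groups on $[m]$ are denoted by $\sym_m$ and $\alt_m$, and $\pi g$ is the permutation $j\mapsto\pi(g(j))$. A \emph{signed group} of degree $m$ is a pair $(W,\chi)$ where $W\leq\sym_m$ and $\chi:W\to\ZZ$ is a homomorphism. The \emph{parity} homomorphism takes even permutations to $0$ and odd ones to $1$.

For a finite vector space $V$ we regard $\GL(V)$ as a permutation group of degree $|V|$, by fixing any enumeration of $V$. We use only one of its properties: it is transitive on linearly independent tuples of any given length.

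\subsection{Graphs}

Graphs are finite, simple and undirected, and $|G|$ is the number of vertices of $G$. In a \emph{coloured graph} every vertex has a colour, which is a non-negative integer. Isomorphisms of coloured graphs preserve colours. Colours are only an aid to the construction, and they are removed in Section~\ref{sec:colours}.

\subsection{Decks}

Two uncoloured graphs $G$ and $H$ have \emph{at least $c$ common cards} if there are distinct vertices $v_1,\ldots,v_c$ of $G$ and distinct vertices $w_1,\ldots,w_c$ of $H$ with $G-v_i\cong H-w_i$ for every $i$. Cards are therefore counted with multiplicity. An \emph{edge card} of $G$ is a graph $G-e$ obtained by deleting one edge and no vertices. Common edge cards are defined in the same way.

\section{Oriented Gadgets}\label{sec:gadgets}

Our two graphs are obtained from one graph by marking one or the other of two distinguished vertices. We begin with some terminology for this situation.

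\begin{definition}
A \emph{gadget} is a connected coloured graph $A$ together with an ordered pair of distinct vertices, called \emph{port $0$} and \emph{port $1$}, such that
\begin{itemize}
\item the two ports have the same positive colour, and no other vertex has this colour; and
\item every vertex of colour $0$ has degree one.
\end{itemize}
The vertices of colour $0$ are the \emph{leaves} of $A$. An isomorphism of gadgets must take port $b$ to port $b$ for each $b\in\ZZ$.
\end{definition}

We write $A^0$ for $A$, and $A^1$ for the gadget obtained by exchanging the names of the two ports. If $v$ is a leaf of $A$ then $A-v$ is again a gadget.

\begin{definition}
A gadget $A$ is \emph{oriented} if $A\not\cong A^1$. A leaf $v$ of $A$ is \emph{neutral} if $A-v$ is not oriented.
\end{definition}

\begin{example}\label{eg:star}
Let $S_L$ consist of two adjacent ports of colour $1$ and $L$ leaves adjacent to port $0$. It is oriented if, and only if, $L\geq 1$. Deleting any leaf gives $S_{L-1}$. So the leaf of $S_1$ is neutral, while for $L\geq2$ no leaf of $S_L$ is neutral.
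\end{example}

An oriented gadget yields two non-isomorphic graphs, and each neutral leaf yields a card common to both. Our task is thus to find oriented gadgets in which nearly every vertex is a neutral leaf.

\section{Frames and Twists}\label{sec:frames}

We now describe how to combine gadgets subject to a prescribed group of symmetries. Throughout this section $(W,\chi)$ is a signed group of degree $m\geq 2$, and superscripts are elements of $\ZZ$.

\subsection{Constructing the Frame}

The \emph{frame} $F=F(W,\chi)$ has \emph{input vertices} $x_i^b$ for $i\in[m]$ and $b\in\ZZ$, and \emph{output vertices} $y^0$ and $y^1$. For each $g\in W$ it also has a \emph{chain}, which consists of vertices $s_{g,j}^b$ for $1\leq j\leq m$ and $u_{g,j}^{a,b}$ for $2\leq j\leq m$, where $a,b\in\ZZ$. The edges are the following.
\begin{itemize}
\item The vertex $s_{g,1}^b$ is adjacent to $x_{g(1)}^b$.
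\item The vertex $u_{g,j}^{a,b}$ is adjacent to $s_{g,j-1}^a$, to $x_{g(j)}^b$ and to $s_{g,j}^{a+b}$.
\item The vertex $s_{g,m}^b$ is adjacent to $y^{b+\chi(g)}$.
\end{itemize}
So the chain of $g$ is a path of CFI gadgets, which adds up the inputs in the order $g(1),\ldots,g(m)$ and then adds $\chi(g)$.

We use one colour for the input vertices and one for the output vertices. For each $j$ there is one further colour for all the vertices $s_{g,j}^b$, and for each $j\geq2$ one for all the vertices $u_{g,j}^{a,b}$. These $2m+1$ colours are distinct and positive, and otherwise may be chosen freely. The frame is connected, and
\begin{equation}\label{eq:framesize}
|F|=2m+2+(6m-4)|W|\leq 8m|W|.
\end{equation}

\subsection{Automorphisms of the Frame}

Let $\pi\in\sym_m$, $\varepsilon\in\ZZ^m$ and $\delta\in\ZZ$. Say that an automorphism of $F$ has \emph{type} $(\pi,\varepsilon,\delta)$ if it takes $x_i^b$ to $x_{\pi(i)}^{b+\varepsilon_i}$ and $y^b$ to $y^{b+\delta}$, for all $i$ and $b$.

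\begin{lemma}\label{lem:aut}
Every automorphism of $F$ has a type. There is an automorphism of type $(\pi,\varepsilon,\delta)$ if, and only if,
\begin{equation}\label{eq:type}
\pi\in W\quad\text{and}\quad \delta=\chi(\pi)+\sum_{i=1}^m\varepsilon_i .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that (\ref{eq:type}) holds, and put $\sigma_{g,j}=\sum_{l\leq j}\varepsilon_{g(l)}$. Map the input and output vertices as the type prescribes, and let
\[
s_{g,j}^b\mapsto s_{\pi g,j}^{\,b+\sigma_{g,j}},\qquad
u_{g,j}^{a,b}\mapsto u_{\pi g,j}^{\,a+\sigma_{g,j-1},\;b+\varepsilon_{g(j)}} .
\]
This is a bijection that preserves colours. Edges of the first kind are preserved since $\sigma_{g,1}=\varepsilon_{g(1)}$, and those of the second kind since $\sigma_{g,j}=\sigma_{g,j-1}+\varepsilon_{g(j)}$. For the third kind we need $\sigma_{g,m}+\chi(\pi g)=\chi(g)+\delta$, which follows from (\ref{eq:type}).

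Conversely, let $\phi$ be an automorphism. The chains are the connected components that remain when the input and output vertices are removed. Hence $\phi$ takes the chain of the identity $\mathrm{id}\in W$ to the chain of some $\pi\in W$. By the choice of colours there are $\sigma_j,\delta\in\ZZ$ with $\phi(s_{\mathrm{id},j}^b)=s_{\pi,j}^{b+\sigma_j}$ and $\phi(y^b)=y^{b+\delta}$.

In the chain of any $g$, the input vertices adjacent to the vertices $s_{g,1}^b$ are exactly $x_{g(1)}^0$ and $x_{g(1)}^1$. For $j\geq2$, those adjacent to the vertices $u_{g,j}^{a,b}$ are exactly $x_{g(j)}^0$ and $x_{g(j)}^1$. It follows that $\phi(x_j^b)=x_{\pi(j)}^{b+\varepsilon_j}$ for some $\varepsilon_j\in\ZZ$. So $\phi$ has type $(\pi,\varepsilon,\delta)$.

The edges of the first kind give $\sigma_1=\varepsilon_1$. For $j\geq 2$, the image of $u_{\mathrm{id},j}^{0,0}$ is a vertex $u_{\pi,j}^{a,b}$ adjacent to $s_{\pi,j-1}^{\sigma_{j-1}}$, $x_{\pi(j)}^{\varepsilon_j}$ and $s_{\pi,j}^{\sigma_j}$. Therefore $\sigma_j=\sigma_{j-1}+\varepsilon_j$. Finally, $s_{\mathrm{id},m}^0$ is adjacent to $y^0$, so $s_{\pi,m}^{\sigma_m}$ is adjacent to $y^\delta$. This gives $\delta=\sigma_m+\chi(\pi)$, which is (\ref{eq:type}).
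\end{proof}

\subsection{Attaching Gadgets}

Let $A_1,\ldots,A_m$ be gadgets in which no colour of $F$ occurs. We make this assumption on colours whenever gadgets are attached to a frame. Define $F[A_1,\ldots,A_m]$ by taking the disjoint union of $F$ and the $A_i$, and joining $x_i^b$ to port $b$ of $A_i$ for all $i$ and $b$. This is a gadget with ports $y^0$ and $y^1$. We call the $A_i$ its \emph{arguments}. Its leaves are the leaves of its arguments, and deleting a leaf of $A_i$ has the effect of replacing $A_i$ by the resulting smaller gadget.

\begin{lemma}\label{lem:iso}
We have $F[A_1,\ldots,A_m]\cong F[B_1,\ldots,B_m]^\delta$ if, and only if, there are $\pi$ and $\varepsilon$ satisfying~(\ref{eq:type}) such that $A_i\cong B_{\pi(i)}^{\varepsilon_i}$ for every $i$.
\end{lemma}

\begin{proof}
An isomorphism preserves colours, so it restricts to an automorphism of $F$. This has a type $(\pi,\varepsilon,\delta)$, which satisfies (\ref{eq:type}) by Lemma~\ref{lem:aut}. The arguments are the connected components that remain when $F$ is removed, and port $b$ of the $i$th argument is the only neighbour of $x_i^b$ outside $F$. So the isomorphism takes $A_i$ onto $B_{\pi(i)}$, and port $b$ of the former to port $b+\varepsilon_i$ of the latter.

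Conversely, the union of an automorphism of $F$ of type $(\pi,\varepsilon,\delta)$ with isomorphisms from each $A_i$ to $B_{\pi(i)}^{\varepsilon_i}$ is an isomorphism of the required kind.
\end{proof}

The first consequence is that a twist at the output can be moved to any argument that is able to absorb it.

\begin{lemma}\label{lem:neutral}
A neutral leaf of an argument $A_i$ is a neutral leaf of $F[A_1,\ldots,A_m]$.
\end{lemma}

\begin{proof}
Delete the leaf, so that the $i$th argument is no longer oriented. Apply Lemma~\ref{lem:iso} with $\pi=\mathrm{id}$, with $\varepsilon_i=1$, and with all other entries of $\varepsilon$ zero. Then $\delta=1$.
\end{proof}

We need only two kinds of frame. A \emph{determinant frame} is one with $W=\sym_m$ and $\chi$ the parity. A \emph{product frame} is one with $\chi=0$.

\begin{lemma}\label{lem:det}
Let $D$ be a determinant frame.
\begin{enumerate}
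\item If $A_i\cong A_j$ for some $i\neq j$, then $D[A_1,\ldots,A_m]$ is not oriented.
\item If the $A_i$ are oriented and the numbers $|A_i|$ are distinct, then $D[A_1,\ldots,A_m]$ is oriented.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:iso} with $\pi=(i\;j)$ and $\varepsilon=0$. For (2), suppose that $A_i\cong A_{\pi(i)}^{\varepsilon_i}$ for all $i$. The sizes force $\pi=\mathrm{id}$. As the $A_i$ are oriented, $\varepsilon=0$. So (\ref{eq:type}) holds only with $\delta=0$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $P=F(W,0)$ be a product frame.
\begin{enumerate}
\item If $\pi\in W$ and $A_i\cong B_{\pi(i)}$ for all $i$, then $P[A_1,\ldots,A_m]\cong P[B_1,\ldots,B_m]$.
\item If the $A_i$ are oriented, and any two of them of equal size are isomorphic, then $P[A_1,\ldots,A_m]$ is oriented.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma~\ref{lem:iso} with $\varepsilon=0$. For (2), suppose that $A_i\cong A_{\pi(i)}^{\varepsilon_i}$ for all $i$. Then $A_i$ and $A_{\pi(i)}$ have equal size, so they are isomorphic, and hence $A_i\cong A_i^{\varepsilon_i}$. Thus $\varepsilon=0$, and (\ref{eq:type}) holds only with $\delta=0$.
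\end{proof}

\section{Lower Bound for Reconstructing the Graph}\label{sec:main}

We are now in a position to prove the main result.

\begin{theorem}[Main Theorem]\label{thm:main}
For every sufficiently large $n$ there are two non-isomorphic connected graphs on $n$ vertices with at least
\[
n-n\exp\Big(-\tfrac15\sqrt{\ln n\ln\ln n}\Big)
\]
common cards.
\end{theorem}

The construction has four parameters: the number $t\geq2$ of columns of each determinant, a prime power $q$, the number $K\geq1$ of rounds, and the size $L\geq2$ of the star we start from. Put
\[
V=\mathbb{F}_q^{2t},\qquad M=|V|=q^{2t},\qquad T=(tM)^K .
\]
Note that $M\geq 4^t\geq t+2$. Let $e_1,\ldots,e_{2t}$ be a basis of $V$, and let $U$ be the span of $e_1,\ldots,e_t$. Thus $|V\setminus U|=(1-q^{-t})M$.

We build the gadgets in Section~\ref{sec:nesting} and count their vertices in Section~\ref{sec:count}. Section~\ref{sec:colours} turns them into uncoloured graphs, and the parameters are chosen in Section~\ref{sec:together}.

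\subsection{Nesting Determinants}\label{sec:nesting}

It is not enough for the induction that most leaves are neutral. We also need most of the remaining leaves to give one and the same gadget when deleted. The next definition records both kinds of leaves.

\begin{definition}
A \emph{stage} is a tuple $(A,B,R,N)$ in which $A$ and $B$ are oriented gadgets, and $R$ and $N$ are disjoint sets of leaves of $A$, such that
\begin{itemize}
\item $R$ is non-empty and $A-v\cong B$ for every $v\in R$; and
\item every leaf in $N$ is neutral.
\end{itemize}
\end{definition}

In particular, $B$ has one leaf fewer than $A$, and the same number of other vertices.

Given a stage $(A,B,R,N)$, we construct another. Let $P=F(\GL(V),0)$, which is a product frame whose arguments are indexed by $V$. Let $D$ be the determinant frame of degree $t$. Choose the colours of $P$ and $D$ to be disjoint from each other and from those of $A$ and $B$.

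For $0\leq j\leq t$, let $Z_j$ be obtained from $P$ by attaching a copy of $B$ at each of $e_1,\ldots,e_j$ and a copy of $A$ at every other vector. Define
\[
A'=D[Z_0,\ldots,Z_{t-2},Z_{t-1}],\qquad B'=D[Z_0,\ldots,Z_{t-2},Z_t].
\]
Every $Z_j$ has a copy of $A$ at each vector of $V\setminus U$. Let $R^{(j)}$ be the set of leaves of $Z_j$ that correspond to elements of $R$ in these copies, and let $N^{(j)}$ be defined likewise from $N$. Regarding these as sets of leaves of $A'$, put
\[
R'=R^{(t-1)},\qquad N'=\bigcup_{j=0}^{t-2}R^{(j)}\;\cup\;\bigcup_{j=0}^{t-1}N^{(j)} .
\]

\begin{lemma}\label{lem:ladder}
Each $Z_j$ is oriented, and $|Z_j|=|Z_0|-j$. If $j<t$ and $v\in R^{(j)}$, then $Z_j-v\cong Z_{j+1}$.
\end{lemma}

\begin{proof}
The first sentence follows from $|B|=|A|-1$ and Lemma~\ref{lem:product}(2).

Let $v\in R^{(j)}$ lie in the copy of $A$ at $x\in V\setminus U$. Up to isomorphism, the arguments of $Z_j-v$ are $B$ at $e_1,\ldots,e_j,x$ and $A$ elsewhere. As $x\notin U$, these $j+1$ vectors are linearly independent. So some element of $\GL(V)$ fixes $e_1,\ldots,e_j$ and takes $x$ to $e_{j+1}$. Now apply Lemma~\ref{lem:product}(1).
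\end{proof}

\begin{lemma}\label{lem:step}
The tuple $(A',B',R',N')$ is a stage, and
\[
|R'|=(1-q^{-t})M\,|R|,\qquad |R'|+|N'|=(1-q^{-t})\,tM\,(|R|+|N|).
\]
\end{lemma}

\begin{proof}
The gadgets $Z_0,\ldots,Z_t$ are oriented and have distinct sizes. So $A'$ and $B'$ are oriented, by Lemma~\ref{lem:det}(2).

If $v\in R'$, then $Z_{t-1}-v\cong Z_t$ by Lemma~\ref{lem:ladder}. Hence $A'-v\cong B'$ by Lemma~\ref{lem:iso}.

If $v\in R^{(j)}$ with $j\leq t-2$, then $A'-v$ has the two isomorphic arguments $Z_j-v$ and $Z_{j+1}$. So $v$ is neutral in $A'$, by Lemma~\ref{lem:det}(1).

If $v\in N^{(j)}$, then $v$ is neutral in its copy of $A$. By two applications of Lemma~\ref{lem:neutral} it is neutral in $Z_j$ and then in $A'$.

Finally, the sets $R^{(j)}$ and $N^{(j)}$ are pairwise disjoint, and have sizes $|V\setminus U|\cdot|R|$ and $|V\setminus U|\cdot|N|$ respectively. This gives the two equations, and shows that $R'$ is non-empty and disjoint from $N'$.
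\end{proof}

By Example~\ref{eg:star} we obtain a stage $(A_0,B_0,R_0,N_0)$ by taking $A_0=S_L$, $B_0=S_{L-1}$, $R_0$ the set of all $L$ leaves, and $N_0=\emptyset$. Let $(A_k,B_k,R_k,N_k)$ be the result of applying the construction $k$ times. In each round we give the two frames the smallest positive colours not yet used.

\subsection{Counting Vertices}\label{sec:count}

\begin{lemma}\label{lem:count}
The gadget $A_K$ has at most $TL$ leaves and at most $25M^{2t}T$ other vertices. Its colours are all less than $4KM$. Moreover,
\[
|N_K|\geq(1-t^{-K}-Kq^{-t})\,TL .
\]
\end{lemma}

\begin{proof}
Each round multiplies the number of leaves by at most $tM$, which gives the first bound.

Let $h_k$ be the number of vertices of $A_k$ that are not leaves, so $h_0=2$. Both $|\GL(V)|$ and $t!$ are at most $q^{4t^2}=M^{2t}$. By (\ref{eq:framesize}), each of $P$ and $D$ then has at most $8M^{2t+1}$ vertices. The gadget $A_{k+1}$ consists of one copy of $D$, $t$ copies of $P$, and $tM$ copies of $A_k$ or $B_k$. Hence
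\[
h_{k+1}\leq tMh_k+8(t+1)M^{2t+1}\leq tM\,(h_k+12M^{2t}).
\]
It follows that
\[
h_K/T\leq 2+12M^{2t}\sum_{k\geq0}(tM)^{-k}\leq 25M^{2t}.
\]

Each round uses $(2M+1)+(2t+1)$ new colours. So the largest colour is $1+K(2M+2t+2)$, which is less than $4KM$ because $t+2\leq M$.

By Lemma~\ref{lem:step},
\[
|R_K|+|N_K|=(1-q^{-t})^K\,TL\geq(1-Kq^{-t})\,TL\qquad\text{and}\qquad |R_K|\leq M^KL=t^{-K}\,TL .
\]
Subtracting gives the last claim.
\end{proof}

\subsection{Removing the Colours}\label{sec:colours}

Let $r\geq0$, a parameter that serves only to adjust the number of vertices. For $b\in\ZZ$ we form a coloured graph $\Gamma_b$ from $A_K$. Add a vertex $z$ of colour $4KM$ adjacent to port $b$, and then $r$ vertices of colour $0$ adjacent to $z$. We call these $r$ vertices leaves as well.

Next, for every vertex $w$ of $\Gamma_b$ with colour $c\geq1$, add $c+1$ new vertices that form a cycle of length $c+2$ together with $w$. Forget the colours, and call the resulting connected graph $G_b$.

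\begin{lemma}\label{lem:graphs}
The graphs $G_0$ and $G_1$ are not isomorphic, but $G_0-v\cong G_1-v$ for every $v\in N_K$.
\end{lemma}

\begin{proof}
In $G_b$ the leaves have degree one, the new vertices on the cycles have degree two, and all other vertices have degree at least three. So $\Gamma_b$ is the subgraph induced by the vertices whose degree is not two. The colour of a vertex of $\Gamma_b$ is $0$ if it has degree one, and is otherwise determined by the length of the path of degree-two vertices attached to it.

An isomorphism from $G_0$ to $G_1$ therefore restricts to an isomorphism of coloured graphs from $\Gamma_0$ to $\Gamma_1$. This fixes $z$, and so takes port $0$, the only neighbour of $z$ with positive colour, to port $1$. Since no other vertex has the colour of the ports, it also takes port $1$ to port $0$. It thus restricts to an isomorphism from $A_K$ to $A_K^1$. This is impossible, as $A_K$ is oriented.

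If $v\in N_K$, then the coloured graph $A_K-v$ has an automorphism exchanging the two ports. Extend it by fixing $z$ and its $r$ leaves. This gives an isomorphism of coloured graphs from $\Gamma_0-v$ to $\Gamma_1-v$, which extends along the added cycles to an isomorphism from $G_0-v$ to $G_1-v$.
\end{proof}

\subsection{Bringing it Together}\label{sec:together}

\begin{prop}\label{prop:explicit}
For all integers $t\geq4$ and $n\geq t^{5t^4}$, the remaining parameters can be chosen so that $|G_0|=|G_1|=n$ and
\[
n-|N_K|\leq 3t^{-t^2}n .
\]
\end{prop}

\begin{proof}
Take $K=t^2$, and let $q$ be the power of two with $2t^t\leq q<4t^t$. Since $t^2\leq2^t$, we have
\begin{equation}\label{eq:loss}
Kq^{-t}\leq t^2\,2^{-t}\,t^{-t^2}\leq t^{-K}.
\end{equation}

By Lemma~\ref{lem:count}, $\Gamma_b$ has at most $26M^{2t}T$ vertices of positive colour. Together with its cycle, each accounts for at most $4KM+2\leq 5KM$ vertices of $G_b$. So, whatever $L$ and $r$ are, the number of vertices of $G_b$ that are not leaves is at most
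\[
h=130KM^{2t+1}T .
\]

From $q\leq t^{t+1}$ we get $M\leq t^{3t^2}$ and $T\leq t^{3t^4+t^2}$. As $132\leq t^4$,
\[
t^K(h+2T)\leq t^K\cdot132KM^{2t+1}T\leq t^{3t^4+6t^3+5t^2+6}\leq t^{5t^4}\leq n .
\]
Thus $h+2T\leq t^{-K}n$.

Let $L=\lfloor(n-h)/T\rfloor$. Then $L\geq2$ and $TL+h\leq n$. With $r=0$ the graphs have at most $TL+h$ vertices, so there is an $r\geq0$ for which they have exactly $n$. Also $n-TL\leq h+T\leq t^{-K}n$. By Lemma~\ref{lem:count} and (\ref{eq:loss}),
\[
n-|N_K|\leq (n-TL)+(t^{-K}+Kq^{-t})\,TL\leq 3t^{-K}n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be the largest integer with $t^{5t^4}\leq n$. As $n$ grows we have $\ln n=(5+o(1))\,t^4\ln t$ and $\ln\ln n=(4+o(1))\ln t$. Multiplying these gives
\[
t^2\ln t=(1+o(1))\sqrt{\tfrac1{20}\ln n\ln\ln n}.
\]
Since $\sqrt{20}<5$, for all sufficiently large $n$ we have
\begin{equation}\label{eq:final}
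12\,t^{-t^2}\leq\exp\Big(-\tfrac15\sqrt{\ln n\ln\ln n}\Big).
\end{equation}
Take $G_0$ and $G_1$ as in Proposition~\ref{prop:explicit}. By Lemma~\ref{lem:graphs} they are not isomorphic and have at least $|N_K|$ common cards. The bound now follows from (\ref{eq:final}).
\end{proof}

Because the common cards arise from leaves, the same graphs also serve for edge reconstruction.

\begin{cor}\label{cor:edges}
For every sufficiently large $n$ there are two non-isomorphic connected graphs with $n$ vertices and equally many edges, for which all but at most $n\exp(-\frac15\sqrt{\ln n\ln\ln n})$ of the edge cards are common.
\end{cor}

\begin{proof}
The graphs $G_0$ and $G_1$ differ only in one endpoint of one edge, so they have equally many edges. If $e$ is the edge at $v\in N_K$, then $G_b-e$ is $G_b-v$ together with an isolated vertex. This gives $|N_K|$ common edge cards.

To count the other edges, we charge each edge to one of its endpoints. An edge at a leaf is charged to the leaf. In a frame, edges of the second kind are charged to their vertex $u_{g,j}^{a,b}$, and the others to their vertex $s_{g,j}^b$. An edge joining a frame to an argument is charged to its input vertex. The edge between the ports of a star is charged to port $1$, and the edge from $z$ to a port is charged to $z$. The edges of an added cycle are charged to distinct vertices of that cycle.

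No vertex is charged more than four times. So at most $4(n-|N_K|)\leq12t^{-t^2}n$ edges have no endpoint in $N_K$, and (\ref{eq:final}) completes the proof.
\end{proof}

\section{Lower Bound for the Degree Sequence}\label{sec:degree}

The graphs $G_0$ and $G_1$ differ in a parity that is spread over all of their frames. We now show that, at the price of a weaker bound, the difference can be made visible in the degree of one vertex. We use a single determinant. In place of its frame we take one vertex for each even arrangement of the columns, and we arrange for the degree of this vertex to measure how far its arrangement is from the actual one.

\begin{theorem}\label{thm:degree}
For all integers $t\geq4$ and $n\geq t^{4t^2}$ there are two bipartite graphs on $n$ vertices, each of average degree at most $2t^{3t^2/2}$, which have different maximum degrees and at least $(1-3/t)n$ common cards.
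\end{theorem}

\begin{proof}
Let $\Omega$ be the disjoint union of \emph{blocks} $\Omega_1,\ldots,\Omega_t$, each of size $t^2$. Call $X\subseteq\Omega$ a \emph{staircase} if the map $i\mapsto 1+|X\cap\Omega_i|$ is a permutation of $[t]$. Call the staircase even or odd according to the parity of this permutation. Every staircase has $s=\binom t2$ elements. Let $\mathcal{E}$ be the set of even staircases, and put $f=|\mathcal{E}|$. Then $f\leq(t^3)^s\leq t^{3t^2/2}$.

A \emph{block permutation} is a permutation of $\Omega$ that takes each block onto a block. Its parity is that of the permutation it induces on $[t]$. Even block permutations preserve $\mathcal{E}$.

Let $L=\lfloor(n-f)/t^3\rfloor$. Since $f+t^3\leq 2t^{3t^2/2}\leq n/t$, we have
\begin{equation}\label{eq:L}
t^3L\geq(1-1/t)\,n\qquad\text{and}\qquad L\geq t^{4t^2-4}>f .
\end{equation}
For any $Y\subseteq\Omega$ define a bipartite graph $H_Y$ as follows.
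\begin{itemize}
\item For each $\omega\in\Omega$ there is a class $C_\omega$ of vertices. It has size $L-1$ if $\omega\in Y$, and size $L$ otherwise.
\item For each $X\in\mathcal{E}$ there is a vertex $z_X$, adjacent to all vertices of all classes $C_\omega$ with $\omega\notin X$.
\item There are $n-f-t^3L+s$ further vertices, which are isolated.
\end{itemize}
If $|Y|=s$ then $H_Y$ has $n$ vertices. It has at most $fn$ edges, and so its average degree is at most $2f$. Two facts are immediate from the definition:
\begin{enumerate}
\item[(a)] if $\omega\notin Y$ and $v\in C_\omega$, then $H_Y-v\cong H_{Y\cup\{\omega\}}$; and
\item[(b)] if $\rho$ is an even block permutation, then $H_Y\cong H_{\rho(Y)}$.
\end{enumerate}

Fix a staircase $Y$ with $|Y\cap\Omega_i|=i-1$ for all $i$, and an odd block permutation $\tau$. Put $Y'=\tau(Y)$. Then $Y$ is an even staircase and $Y'$ is an odd one. Our two graphs are $H_Y$ and $H_{Y'}$.

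We first compare their maximum degrees. In $H_Y$ the vertex $z_X$ has degree $(t^3-s)L-|Y\setminus X|$, and likewise in $H_{Y'}$. Taking $X=Y$ gives a vertex of degree $(t^3-s)L$ in $H_Y$. In $H_{Y'}$ every $z_X$ has smaller degree than this, because $Y'\notin\mathcal{E}$ and all staircases have the same size. Every other vertex has degree at most $f$, and $f<L$ by (\ref{eq:L}). So the maximum degrees are different.

We now count common cards. Let $i\leq t-1$ and $\omega\in\Omega_i\setminus Y$. The set $Y\cup\{\omega\}$ has exactly $i$ elements in each of $\Omega_i$ and $\Omega_{i+1}$. It is therefore fixed by some block permutation $\rho$ that exchanges these two blocks and fixes all other points. Then $\tau\rho$ is even, and it takes $Y\cup\{\omega\}$ to $Y'\cup\{\tau(\omega)\}$. By (a) and (b), deleting any of the $L$ vertices of $C_\omega$ from $H_Y$ gives the same card as deleting any of the $L$ vertices of $C_{\tau(\omega)}$ from $H_{Y'}$.

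There are at least $(t-1)(t^2-t)$ choices of $\omega$, and $\tau$ is injective. By (\ref{eq:L}) the number of common cards is at least
\[
(1-1/t)^2\,t^3L\geq(1-1/t)^3n\geq(1-3/t)\,n. \qedhere
\]
\end{proof}

Taking $t$ fixed, and then taking $t$ as large as $n$ allows, gives the following.

\begin{cor}
For every $\varepsilon>0$ there is a $d$ such that, for all large $n$, some two graphs on $n$ vertices of average degree at most $d$ have different maximum degrees and at least $(1-\varepsilon)n$ common cards. Without a bound on the average degree, the number of cards that are not common can be taken to be $O(n\sqrt{\log\log n/\log n})$.
\end{cor}

In particular, the fraction of missing cards allowed in the theorem of~\cite{GJKMST} must tend to zero as the average degree grows.

\section{Concluding Discussion}

In the theory of symmetric circuits, the fact that a sign is hard to see locally is a source of lower bounds on size. Here the same fact shows that almost all of a deck can fail to carry the information that identifies a graph. The cost of enforcing even permutations, which is what the lower bound of~\cite{DW} exploits, is for us an obstacle. We avoid it by never using more than about $(\log n)^{1/4}$ columns in one determinant.

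Two features limit the construction. First, each round gives up the copies attached at vectors of $U$, and no later round recovers them. The subspace $U$ must therefore be a fraction of $V$ no larger than the final fraction $\varepsilon$ of missing cards. So each of the roughly $\log(1/\varepsilon)/\log t$ rounds multiplies the size by more than $1/\varepsilon$, and this accounts for the square root in Theorem~\ref{thm:main}. It remains open whether $u(n)\leq n^{1-c}$ for some $c>0$. Secondly, we obtain no common cards from the vertices of the frames. A counterexample to the Reconstruction Conjecture along these lines would need the vertices that carry the twist to be able to absorb it as well.

Finally, each of our pairs consists of graphs with equally many edges. We do not know whether the number of edges can be recovered when a fixed positive fraction of the cards is missing. For the degree sequence, Theorem~\ref{thm:degree} rules this out, but a large gap remains between that theorem and the single missing card allowed by~\cite{Myrvold}.

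\begin{thebibliography}{99}

\bibitem{BH} J.~A. Bondy and R.~L. Hemminger. Graph reconstruction---a survey. \emph{J. Graph Theory} 1, 1977.

\bibitem{BBF} A.~Bowler, P.~Brown and T.~Fenner. Families of pairs of graphs with a large number of common cards. \emph{J. Graph Theory} 63, 2010.

\bibitem{CFI} J.-Y. Cai, M.~F\"urer and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.

\bibitem{DW} A.~Dawar and G.~Wilsenach. Lower bounds for symmetric circuits for the determinant. In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2022.

\bibitem{GGS} C.~Groenland, H.~Guggiari and A.~Scott. Size reconstructibility of graphs. \emph{J. Graph Theory} 96, 2021.

\bibitem{GJKMST} C.~Groenland, T.~Johnston, A.~Kupavskii, K.~Meeks, A.~Scott and J.~Tan. Reconstructing the degree sequence of a sparse graph from a partial deck. \emph{J. Combin. Theory Ser. B} 157, 2022.

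\bibitem{Ivanov} S.~Ivanov. Nonisomorphic graphs can share an arbitrarily large fraction of their vertex-deleted cards. Preprint, 2026.

\bibitem{Kelly} P.~J. Kelly. A congruence theorem for trees. \emph{Pacific J. Math.} 7, 1957.

\bibitem{Kocay} W.~L. Kocay. A family of nonreconstructible hypergraphs. \emph{J. Combin. Theory Ser. B} 42, 1987.

\bibitem{Liebeck} M.~W. Liebeck. On graphs whose full automorphism group is an alternating group or a finite classical group. \emph{Proc. London Math. Soc.} 47, 1983.

\bibitem{MyrvoldThesis} W.~Myrvold. \emph{The ally and adversary reconstruction problems}. PhD thesis, University of Waterloo, 1988.

\bibitem{Myrvold} W.~Myrvold. The degree sequence is reconstructible from $n-1$ cards. \emph{Discrete Math.} 102, 1992.

\bibitem{Nydl} V.~N\'ydl. Finite undirected graphs which are not reconstructible from their large subgraphs. \emph{Discrete Math.} 108, 1992.

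\bibitem{Stockmeyer} P.~K. Stockmeyer. The falsity of the reconstruction conjecture for tournaments. \emph{J. Graph Theory} 1, 1977.

\bibitem{Toran} J.~Tor\'an. On the hardness of graph isomorphism. \emph{SIAM J. Comput.} 33, 2004.

\bibitem{Ulam} S.~M. Ulam. \emph{A Collection of Mathematical Problems}. Interscience, 1960.

\end{thebibliography}

\end{document}
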